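\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand\cO{\mathcal O}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cM{\mathcal M}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\bP{\mathbb P}
\newcommand\bZ{\mathbb Z}
\newcommand\bQ{\mathbb Q}
\newcommand\bC{\mathbb C}
\newcommand\bF{\mathbb F}
\newcommand\bG{\mathbb G}
\newcommand\et{\mathrm{\acute et}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dlog}{dlog}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Good reduction of K3 surfaces by projective schemes}
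\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a K3 surface with potential good reduction has a smooth proper model which is a scheme,
and show that it then has a smooth projective model.
After a field extension, some twisted Fourier--Mukai partner always has such a model.
For a K3 surface with complex multiplication, one partner serves for all primes of potential good reduction at once.
To treat the primes dividing the order of the twist, we prove that a wildly ramified Azumaya algebra
of degree $p$ and Euler characteristic $2$ specializes to the Frobenius cover of the special fiber.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a complete discretely valued field of characteristic $0$ whose residue field $k$ is perfect of characteristic $p>0$,
and let $l\neq p$ be a prime.
An abelian variety over $K$ with unramified $l$-adic cohomology extends to a smooth projective scheme over $\cO_K$ \cite{ST}.
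Matsumoto \cite{Mat} proved an analogue for a K3 surface $X$ having an ample line bundle $L$ with $p>L^2+4$:
if $H^2_\et(X_{\overline K},\bQ_l)$ is unramified, then over a finite extension of $K$ the surface extends to a smooth proper \emph{algebraic space}.
He also gave examples in which no smooth proper scheme model exists over any extension.

This paper describes the gap between the two statements, and shows how to close it by changing the surface within its isogeny class.
A \emph{smooth model} will mean a smooth proper algebraic space over the valuation ring with the given generic fiber.
If $X$ has potential good reduction, that is, acquires a smooth model over a finite extension,
we write $N(X)$ for the N\'eron--Severi lattice of the geometric special fiber.
It contains $\NS(X_{\overline K})$ and is independent of the model (Lemma \ref{lem:cycle}).
A \emph{root} is a vector of square $-2$.

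\begin{thm}\label{thm:main}
Let $X$ be a K3 surface over $K$ with potential good reduction.

(1) The following are equivalent.
\begin{enumerate}[\rm (a)]
\item $X$ has a smooth model over $\cO_K$ which is a scheme.
\item $X$ has a smooth projective model over $\cO_K$.
\item $H^2_\et(X_{\overline K},\bQ_l)$ is unramified, and no root of $N(X)$ is orthogonal to $\Pic(X)$.
\end{enumerate}

(2) After a finite extension of $K$, there are a class $\alpha\in\Br(X)$ of prime order and a K3 surface $Y$
with $D^b(Y)\cong D^b(X,\alpha)$, such that $Y$ has a smooth projective model.
\end{thm}

For surfaces with complex multiplication (CM), part (2) holds over the number field itself.
This is a counterpart of the Serre--Tate theorem that a CM abelian variety extends, after a field extension, to an abelian scheme over the ring of integers.

\begin{thm}\label{thm:CM}
Let $X$ be a CM K3 surface over a number field $F$, and let $S$ be the set of primes at which $X$ does not have potential good reduction.
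There are a finite extension $F'/F$, a class $\alpha\in\Br(X_{F'})$ of prime order,
and a smooth projective scheme over the ring of $S$-integers of $F'$
whose generic fiber is a K3 surface $Y$ with $D^b(Y)\cong D^b(X_{F'},\alpha)$.
\end{thm}

By \cite[Section 6]{Mat}, the primes in $S$ have residue characteristic at most $L^2+4$ for any ample $L$, and $S$ is expected to be empty.
The order of $\alpha$ is not inverted in Theorem \ref{thm:CM}.
At a prime dividing this order, $\alpha$ may be wildly ramified along the special fiber, and then twisted sheaves have no evident reduction.
The next theorem provides one.

\begin{thm}\label{thm:order}
Assume that $k$ is algebraically closed. Let $\cX$ be a smooth projective model of a K3 surface $X$, with special fiber $X_0$,
and let $\Phi\colon Z=X_0^{(1/p)}\to X_0$ be the relative Frobenius morphism.
Let $A$ be an Azumaya algebra of degree $p$ on $X$ with $\chi(X,A)=2$, whose class does not extend to $\Br(\cX)$.
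Then $A$ extends to a locally free $\cO_\cX$-algebra $\Lambda$ whose restriction to $X_0$ is isomorphic, as an algebra, to $\Phi_*\cO_Z$.
\end{thm}

At such a prime the partner $Y$ reduces to $Z$ (Proposition \ref{prop:reduction}).

\begin{rem}
(1) We take potential good reduction as input, and do not enlarge the range of primes in which it is known.
These results therefore complement Matsumoto's criterion; they do not supersede it.

(2) The field extension in Theorem \ref{thm:main} (2) is necessary.
In Section \ref{sec:example} we give a K3 surface over $\bQ_5$ with unramified cohomology
such that no K3 surface with the same Galois representation has a smooth model over $\bZ_5$.

(3) We do not prove Theorem \ref{thm:CM} without the CM hypothesis.
The twist has to be chosen compatibly with all Galois conjugates of certain roots, and the hypothesis is what makes this possible.
\end{rem}

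We indicate the earlier work on which we build.
For Picard number one, the obstruction in (c) is essentially \cite[Proposition 5.1]{Mat}, which uses an argument of Artin \cite{Art} with affine neighborhoods.
Liedtke--Matsumoto \cite{LM} constructed flops between smooth models, from which the implication (c) $\Rightarrow$ (b) follows quickly.
They also showed that an unramified extension may be needed to obtain a smooth model,
and Chiarellotto--Lazda--Liedtke \cite{CLL} determined when this happens.
The partners we use are moduli spaces of twisted sheaves \cite{Yos,HS}, of the kind used by Lieblich--Maulik--Snowden \cite{LMS}.
Bragg--Yang \cite{BY} applied such moduli spaces to reduction types of K3 surfaces, and the case of Proposition \ref{prop:reduction}
in which the twist extends is in the same spirit.
Theorem \ref{thm:order} uses Kato's refined Swan conductor \cite{Kat}, whose relevance for varieties with good reduction was shown by Bright--Newton \cite{BN}.
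The algebra $\Lambda$ resembles the Frobenius-constant quantizations of Bezrukavnikov--Kaledin \cite{BK},
and our use of its generically simple modules follows Hoffmann--Stuhler \cite{HoS}.

\medskip

The proofs run as follows.
In Section \ref{sec:scheme} we flop a scheme model outside a given affine open subset, and use the sign of real roots to obtain (a) $\Rightarrow$ (c).
In Section \ref{sec:order} we show that the absence of $1$-forms on $X_0$ forces the residue algebra of $A$ to be the function field of $Z$;
a comparison of Hilbert polynomials then gives Theorem \ref{thm:order}.
In Section \ref{sec:partner} we attach a partner $Y$ to a class $b\in H^2(X,\mu_\ell)$, construct its smooth models,
and show that only the roots orthogonal to $b$ survive on $Y$.
Section \ref{sec:CM} chooses $b$ in the CM case.

\section{Scheme models}\label{sec:scheme}

We denote by $\breve K$ the completion of the maximal unramified extension of $K$, and by $X_0$ the geometric special fiber of a model $\cX$.
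A smooth model over a finite extension of $K$ or of $\breve K$ gives, by smooth and proper base change, an embedding
$\NS(X_0)\subset H^2_\et(X_{\overline K},\bZ_l(1))$.

\subsection{The lattice of the reduction}

\begin{lem}\label{lem:cycle}
Let $\cX$ and $\cY$ be smooth models of K3 surfaces $X$ and $Y$, and let $\Gamma$ be a cycle of codimension $2$ on $Y\times X$ with integral coefficients.
Then $\Gamma_*$ maps $\NS(Y_0)$ to $\NS(X_0)$, by a homomorphism independent of $l$.
In particular $N(X)$, with its embedding in cohomology, does not depend on the model.
\end{lem}

\begin{proof}
The closure of $\Gamma$ in $\cY\times\cX$ is a relative cycle.
Its class is compatible with base change \cite[Cycle, 2.3]{SGA4h}; the construction is \'etale local and applies to algebraic spaces.
So $\Gamma_*$ is induced by an algebraic cycle on $Y_0\times X_0$.
For the last assertion take $Y=X$ and the diagonal, in both directions.
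\end{proof}

Suppose that $k$ is algebraically closed, that $L$ is ample on $X$, and that $C\subset X_0$ is an integral curve with $L\cdot C<0$.
By \cite[Section 4]{LM}, $C$ is a $(-2)$-curve and can be \emph{flopped}:
there is a smooth model $\cX^+$, with the same special fiber and isomorphic to $\cX$ outside $C$, on which $L\cdot C>0$.
The two specializations of a divisor have the same square and differ by a multiple of $C$.
It follows that the specialization map $\Pic(X)\to\NS(X_0)$ changes by the reflection $s_C(x)=x+(x\cdot C)C$.
Each flop lowers the degree of $L$ with respect to a fixed ample class of $X_0$, and this degree stays positive.
Hence $L$ becomes nef after finitely many flops.

\begin{prop}\label{prop:projective}
Let $k$ be any perfect field. Assume that $X_{\breve K}$ has a smooth model,
and let $L\in\Pic(X)$ be an ample class orthogonal to no root of $N(X)$.
Then $X$ has a smooth projective model over $\cO_K$ on which $L$ is ample.
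Such an $L$ exists if no root is orthogonal to $\Pic(X)$.
\end{prop}

\begin{proof}
Flop the model over $\cO_{\breve K}$ until $L$ is nef.
By the Hodge index theorem an integral curve of $L$-degree zero would be a root.
So $L$ is ample on $X_0$, and the model is projective.

Replace $L$ by a relatively very ample power.
The model is the closure of $X_{\breve K}$ in the projective space of the lattice of integral sections $V\subset H^0(X,L)\otimes\breve K$.
This lattice has a basis defined over a finite unramified Galois extension $K'/K$, so the model is defined over $\cO_{K'}$.
By \cite[Theorem 2]{MM} it coincides with its Galois conjugates.
Each conjugate of $V$ is thus a scalar multiple of $V$, and equals $V$ because the Galois group is finite.
Therefore $V$, and with it the model, descends to $\cO_K$.

The last assertion holds because the hyperplanes orthogonal to roots are locally finite in the positive cone.
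\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (1)}

The implication (b) $\Rightarrow$ (a) is trivial.
A K3 surface with potential good reduction and unramified $H^2$ has a smooth model over an unramified extension, by the main theorem of \cite{LM}.
So (c) $\Rightarrow$ (b) follows from Proposition \ref{prop:projective}.

Assume (a), and let $\cX$ be a scheme model. The cohomology is unramified.
Suppose that a root $\delta\in\NS(X_0)$ is orthogonal to $\Pic(X)$.
By Riemann--Roch we may assume that $\delta$ is effective.
As $\delta^2<0$, there is an integral curve $C_1\subset X_0$ with
\begin{equation}\label{eq:neg}
 \delta\cdot C_1<0 .
\end{equation}
Choose an affine open subset $U\subset\cX$ meeting the image of $C_1$.
By Goodman's theorem \cite{Goo}, the complement of the affine open subset $U_K$ of the surface $X$ is the support of an effective ample divisor $L$.
Adding its Galois conjugates, we may take $L$ to be defined over $K$.
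We now base change to $\cO_{\breve K}$.
Let $\Sigma$ be the finite set of $(-2)$-curves of $X_0$ disjoint from $U$. Then $C_1\notin\Sigma$.

Consider any smooth model containing $U$ as an open subspace.
Since $U$ is affine, its complement has pure codimension one.
It does not contain $X_0$, so it is the support of the closure of $L$.
A complete curve meeting $U$ meets this complement without being contained in it, and therefore has positive $L$-degree.
Thus every curve on which $L$ is negative belongs to $\Sigma$, and flopping it gives another model containing $U$.
After finitely many flops we obtain a product $w$ of reflections in curves of $\Sigma$
such that $wL$ is nef and has positive degree on all curves meeting $U$.

The root $w\delta$ is orthogonal to $wL$.
Up to sign it is effective, so it is a combination of curves of $wL$-degree zero.
These curves belong to $\Sigma$ and form an ADE configuration.
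In an ADE lattice every root is conjugate under the Weyl group to a simple root.
Hence $\delta=w'C$, where $C\in\Sigma$ and $w'$ is a product of reflections in curves of $\Sigma$.

The negative of the intersection matrix of $\Sigma$ is a symmetric generalized Cartan matrix.
Computed in the free abelian group on $\Sigma$, the element $w'C$ is a real root for this matrix,
so its coefficients all have the same sign \cite[1.3, 5.1]{Kac}.
They are nonnegative because $\delta$ is effective.
Since $C_1\notin\Sigma$ we get $\delta\cdot C_1\geq0$, contrary to \eqref{eq:neg}. \qed

\section{Ramified Azumaya algebras}\label{sec:order}

In this section we prove Theorem \ref{thm:order}.
Let $\pi$ be a uniformizer of $K$.
Let $R$ be the completion of the function field of $X$ at the valuation defined by $X_0$, and $\kappa=k(X_0)$ its residue field.
We use the following results of Kato \cite[Sections 5--7]{Kat}; see also \cite[Section 2]{BN}.

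\begin{enumerate}[\rm (i)]
\item $\Br(R)$ has an exhaustive increasing filtration $(\fil_n)_{n\geq0}$, where $\fil_0$ consists of the classes split by an unramified extension.
For $n\geq1$ the refined Swan conductor embeds $\fil_n/\fil_{n-1}$ in the group of expressions
\[
 \pi^{-n}(\omega+\eta\wedge\dlog\pi),\qquad \omega\in\Omega^2_\kappa,\quad \eta\in\Omega^1_\kappa .
\]
\item Restriction to a finite extension of ramification index $e$ maps $\fil_n$ to $\fil_{en}$,
and acts on refined Swan conductors by pullback of logarithmic forms.
\item For a class coming from $\Br(X)$, the forms $\omega$ and $\eta$ are regular on $X_0$.
If such a class lies in $\fil_0$, its residue lies in $H^1_\et(X_0,\bQ/\bZ)$.
\end{enumerate}

\begin{lem}\label{lem:residue}
In the situation of Theorem \ref{thm:order}, $D=A\otimes R$ is a division algebra,
and its valuation ring satisfies $\cO_D/\pi\cO_D\cong\kappa^{1/p}$.
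\end{lem}

\begin{proof}
If $[D]$ were in $\fil_0$, its residue would vanish by (iii), since $X_0$ is simply connected.
By purity \cite{Ces} the class of $A$ would then extend to $\cX$.
So $[D]\in\fil_n\setminus\fil_{n-1}$ for some $n\geq1$.
In particular $D$, being nonsplit of prime degree, is a division algebra.
A K3 surface has no nonzero regular $1$-form, so the refined Swan conductor is $\pi^{-n}\omega$ with $\omega\neq0$.

Suppose that some $x\in D$ has valuation outside the value group of $R$.
Then $R(x)$ is totally ramified of degree $p$, so it is a maximal subfield and splits $D$.
But its residue field is $\kappa$, so $\pi^{-n}\omega$ pulls back to a nonzero form. This contradicts (ii).

Hence $\pi$ is a uniformizer of $D$, and $\overline D=\cO_D/\pi\cO_D$ is a division algebra of dimension $p^2$ over $\kappa$.
It is either central or commutative.
In the first case $\cO_D$ is an Azumaya algebra and $[D]\in\fil_0$.
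So $\overline D$ is a field.
The reduced characteristic polynomial shows that every element of $\overline D\setminus\kappa$ has degree $p$.
If one of them were separable, a lift would generate an unramified splitting field of $D$, which is again impossible.
Thus $\overline D\subset\kappa^{1/p}$, and both fields have degree $p^2$ over $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Let $j\colon X\to\cX$ be the inclusion, and let $\Lambda\subset j_*A$ be the subalgebra of sections whose image in $D$ lies in $\cO_D$.
It is the reflexive coherent extension of $A$ determined by this lattice, and it is flat over $\cO_K$.
By construction $\Lambda_0=\Lambda/\pi\Lambda$ embeds in the constant sheaf $\overline D=\kappa^{1/p}$.
Being a finite $\cO_{X_0}$-algebra, it is contained in the integral closure of $\cO_{X_0}$ in this field, which is $\Phi_*\cO_Z$.

Let $H$ be ample on $\cX$, with $H^2=2d$. The bundle $A$ has rank $p^2$ and $c_1(A)=0$, and $Z$ is a K3 surface. Therefore
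\[
 \chi(\Lambda_0\otimes H^m)=\chi(A\otimes H^m)=p^2dm^2+2=\chi(Z,\Phi^*H^m).
\]
The quotient $\Phi_*\cO_Z/\Lambda_0$ has Hilbert polynomial zero, so it vanishes.
Finally $\Lambda$ is locally free, since it is $\cO_K$-flat and locally free on both fibers.
\end{proof}

\section{Twisted partners and their reductions}\label{sec:partner}

\subsection{The partners}

Let $X$ be a K3 surface over an algebraically closed field of characteristic $0$, let $H$ be an ample class, and let $\ell$ be an odd prime.
Call $b\in H^2(X,\mu_\ell)$ \emph{admissible} if its image $\alpha\in\Br(X)$ is nonzero and
\[
 b^2=0,\qquad b\cdot H\neq0\qquad\text{in }\bZ/\ell .
\]
Twisted sheaves are taken on the $\mu_\ell$-gerbe defined by $b$.
Their ranks are divisible by $\ell$.
A torsion-free twisted sheaf of rank $\ell$ is therefore stable for every polarization, and its determinant is an ordinary line bundle.
Let $Y=Y(b)$ be the moduli space of such sheaves $E$ with trivial determinant and $\chi(E,E)=0$.
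We write $T_\ell$ for the orthogonal complement of $\NS$ in $H^2(-,\bZ_\ell(1))$.

\begin{lem}\label{lem:partner}
(1) $Y$ is a K3 surface, and $D^b(Y)\cong D^b(X,\alpha)$.

(2) There is an integral cycle $\Gamma$ on $Y\times X$ which acts on $T_\ell(Y)$ as $\ell\theta$,
where $\theta$ is an isometry onto $\{t\in T_\ell(X): t\cdot b=0\}$.

(3) Let $M\in\NS(X)$ satisfy $(b-M)^2=-2$ in $\bZ/\ell$.
There is a locally free twisted sheaf $G$ of rank $\ell$ with $\chi(G,G)=2$ such that, for $E\in Y$,
\[
 c_1(G^\vee\otimes E)=\ell M,\qquad \chi(G^\vee\otimes E)=M^2/2+1 .
\]
\end{lem}

\begin{proof}
We may work over $\bC$. Lift $b$ to $H^2(X,\bZ)$ and use the Mukai lattice twisted by the $B$-field $b/\ell$ \cite{HS}.
Its algebraic part is spanned by $(0,0,1)$, $(0,\NS(X),0)$ and $(\ell,b,0)$.
The sheaves in $Y$ have the primitive isotropic Mukai vector $v=(\ell,b,b^2/2\ell)$.
The pairings of $v$ with $(0,0,1)$ and $(0,H,0)$ are coprime, so there is a universal family $\cE$.
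By \cite[Sections 3--4]{Yos}, $Y$ is a K3 surface and $\cE$ induces an equivalence. This is (1).

The equivalence induces a Hodge isometry of Mukai lattices \cite{HS}.
It identifies the transcendental lattice $T(Y)$ with
\[
 \{(0,t,s): t\in T(X),\ t\cdot b=\ell s\}.
\]
Let $\theta$ be its composite with $(0,t,s)\mapsto t$.
Fix $E_0\in Y$. The complex $E_0^\vee\otimes^{\mathbf L}\cE$ is untwisted, and its second Chern character acts on $T(Y)$ as $\ell\theta$.
Products of divisor classes act on $T(Y)$ by zero. So we may take $\Gamma=-c_2(E_0^\vee\otimes^{\mathbf L}\cE)$.

For (3), the vector $g=(\ell,\,b-M,\,((b-M)^2+2)/2\ell)$ is integral and algebraic, with $g^2=-2$.
By \cite[Section 3]{Yos} it is the vector of a stable twisted sheaf $G$.
If $G$ were not locally free, its double dual would be stable with a vector of square less than $-2$, which is impossible.
Finally $\chi(G,E)=-(g,v)=M^2/2+1$.
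\end{proof}

\subsection{Their reductions}

We return to the field $K$, and assume in this subsection that $k$ is algebraically closed.
Let $\cX$ be a smooth model of $X$, and let $b\in H^2(X_{\overline K},\mu_\ell)$ be admissible.
We enlarge $K$ so that $H$, the gerbe, and the objects of Lemma \ref{lem:partner} are defined over $K$.

\begin{prop}\label{prop:reduction}
(1) If $\ell\neq p$, then $Y$ has a smooth model.

(2) Suppose that $\ell=p$, that $H$ is ample on $\cX$, and that $(b-M)^2=-2$ for some $M\in\NS(X)$.
Then $Y$ has a smooth projective model.
If $\alpha$ does not extend to $\cX$, the special fiber of this model is $X_0^{(1/p)}$.
\end{prop}

\begin{proof}
In each case we construct a proper algebraic space $\cM$ over $\cO_K$ having $Y$ as a component of its generic fiber,
and let $\cY$ be the closure of $Y$ in $\cM$.
Then $\cY$ is flat, and its special fiber has pure dimension $2$.
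So $\cY$ is smooth as soon as the special fiber of $\cM$ has $2$-dimensional tangent spaces along $\cY$.

\emph{Case 1: the gerbe extends to $\cX$.}
If $\ell\neq p$ we can choose the gerbe with this property, since $H^2(\cX,\mu_\ell)=H^2(X_{\overline K},\mu_\ell)$.
If $\ell=p$ and $\alpha$ extends, the gerbe extends by the Kummer sequence and the equality $\Pic(\cX)=\Pic(X)$.

Choose an ample class $H_0$ on $X_0$ congruent to $H$ modulo $\ell$, with $H_0=H$ in the situation of (2).
We claim that a slope semistable twisted sheaf on $X_0$ of rank $\ell$ and trivial determinant is slope stable.
This is clear if the Brauer class is nontrivial on $X_0$.
Otherwise the gerbe on $X_0$ is the Kummer class of a line bundle $L_0$,
and our sheaves correspond to ordinary sheaves of rank $\ell$ and determinant $L_0^{\pm1}$.
It is enough to see that $L_0\cdot H\equiv b\cdot H\pmod \ell$, for then rank and degree are coprime.
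For $\ell\neq p$ this is the compatibility of cup products with specialization.
For $\ell=p$, take a smooth relative curve $\cC\in|mH|$ with $p\nmid m$.
Then $\Br(\cC)=0$ \cite[Th\'eor\`eme 3.1]{Gro}, so on $\cC$ the gerbe is the Kummer class of a line bundle,
whose degree is the same on both fibers. The claim follows.

Consider flat families of twisted sheaves whose fibers are torsion-free of rank $\ell$, with trivial determinant and $\chi(E,E)=0$,
and are slope stable for $H_0$ at points of characteristic $p$.
They form an open substack of the stack of twisted coherent sheaves, and its two fibers are of finite type \cite[Section 2.3]{Lie}.
All these sheaves are simple, so the substack is a $\bG_m$-gerbe over an algebraic space $\cM$ of finite type, with generic fiber $Y$.
In the situation of (2), twisted sheaves are modules over an Azumaya algebra on the projective scheme $\cX$ \cite{dJ},
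and $\cM$ is instead obtained as an open subscheme of the quasi-projective moduli scheme of stable modules \cite[Theorem 1.1]{Lan}.

The space $\cM$ is separated, because a nonzero map between two of our sheaves on a fiber is an isomorphism.
It is proper by Langton's argument \cite[Theorem 2.B.1]{HL}.
For a valuation ring of mixed characteristic this does not require $H_0$ to lift.
Indeed, the elementary modifications involve stability only on the closed fiber.
If they did not terminate, they would produce a formal quotient of rank strictly between $0$ and $\ell$.
By Grothendieck's existence theorem this would give a twisted sheaf of that rank in characteristic $0$, and there is none.
Finally, simplicity, Serre duality and $\chi(E,E)=0$ give $\dim\Ext^1(E,E)=2$.
So $\cY$ is smooth, and it is projective in the situation of (2).

\emph{Case 2: $\ell=p$ and $\alpha$ does not extend.}
Take $G$ as in Lemma \ref{lem:partner} (3), and put $A=\mathcal End(G^\vee)$.
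Then $\chi(A)=2$, and Theorem \ref{thm:order} gives an algebra $\Lambda$ with special fiber $\Phi_*\cO_Z$.
The functor $E\mapsto G^\vee\otimes E$ identifies twisted sheaves with $A$-modules.
Let $\cM$ be the quasi-projective moduli scheme of stable $\Lambda$-modules having the Hilbert polynomial of $G^\vee\otimes E$, $E\in Y$.
Its formation commutes with base change \cite[Theorem 1.1]{Lan}, and $Y$ is a component of its generic fiber.

At the generic point of each geometric fiber of $\cX$, the algebra $\Lambda$ is a division ring of dimension $p^2$.
So every torsion-free module of rank $p^2$ on such a fiber is stable.
Over a discrete valuation ring, a torsion-free module on the generic fiber has an extension with torsion-free closed fiber:
choose a $\Lambda$-stable lattice at the generic point of the closed fiber, and take the sections lying in it.
Thus $\cM$ is proper, hence projective.

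A closed point of the special fiber of $\cY$ corresponds to a torsion-free sheaf $I_W\otimes M'$ of rank one on $Z$,
where $M'$ is a line bundle and $W$ a finite subscheme.
Since $c_1(\Phi_*\cO_Z)=0$, Lemma \ref{lem:partner} (3) gives $\Phi_*c_1(M')=pM$.
This determines $M'$, and $M'^2=M^2$. Comparing Euler characteristics, we get
\[
 M^2/2+2-\operatorname{length}W=M^2/2+1 .
\]
So $W$ is a single point. These sheaves form a component of the special fiber of $\cM$ isomorphic to $Z$.
Hence $\cY$ is smooth with special fiber $Z$.
\end{proof}

\begin{lem}\label{lem:roots}
Let $\ell\neq p$. Assume that $\delta\cdot b\neq0$ for every root $\delta\in N(X)$ orthogonal to $\NS(X_{\overline K})$.
Then no root of $N(Y)$ is orthogonal to $\NS(Y_{\overline K})$.
\end{lem}

\begin{proof}
Let $\delta'$ be such a root. It lies in $T_\ell(Y)$. Put $\delta=\theta(\delta')$.
By Lemmas \ref{lem:cycle} and \ref{lem:partner} (2), $\ell\delta\in N(X)$.
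The map $\NS(X_0)/\ell\to H^2(X_0,\mu_\ell)$ is injective, so $\delta\in N(X)$.
Then $\delta$ is a root orthogonal to $\NS(X_{\overline K})$ with $\delta\cdot b=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (2)}

The roots of $N(X)$ orthogonal to $\NS(X_{\overline K})$ lie in a negative definite lattice. Let $r$ be their number.
Take a prime $\ell>4(r+2)$ not dividing $pH^2$.
In $H^2(X_{\overline K},\mu_\ell)\cong\bF_\ell^{22}$ consider the hyperplanes orthogonal to these roots and to $H$,
and one hyperplane containing $\NS(X_{\overline K})/\ell$.
The quadric $b^2=0$ has at least $\ell^{21}/2$ points, and each hyperplane contains at most $2\ell^{20}$ of them.
So some point $b$ of the quadric avoids all the hyperplanes. It is admissible.

Put $Y=Y(b)$. By Proposition \ref{prop:reduction} (1), after a finite extension of $K$ the surface $Y$ is defined over $K$,
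we have $\Pic(Y)=\NS(Y_{\overline K})$, and $Y_{\breve K}$ has a smooth model.
We conclude by Lemma \ref{lem:roots} and Proposition \ref{prop:projective}. \qed

\section{A counterexample}\label{sec:example}

Liedtke--Matsumoto \cite{LM} found K3 surfaces which acquire a smooth model only after an unramified extension.
The following example shows that passing to an isogenous surface need not remove this defect.

\begin{prop}
There is a K3 surface $X$ over $\bQ_5$, with a smooth model over the unramified quadratic extension, having the following property.
No K3 surface $Y$ over $\bQ_5$ with $H^2_\et(Y_{\overline\bQ_5},\bQ_l)\cong H^2_\et(X_{\overline\bQ_5},\bQ_l)$
as Galois representations has a smooth model over $\bZ_5$.
\end{prop}

\begin{proof}
Let $l_1,\dots,l_6$ be linear forms over $\bZ_5$ reducing to the six rational tangent lines of a smooth conic over $\bF_5$.
These lines meet in $15$ distinct rational points $P_{ij}$.
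The product $\prod_{h\neq i,j}l_h$ vanishes at all of them except $P_{ij}$.
So there is a sextic form $g$ whose value at each $P_{ij}$ is a nonsquare in $\bF_5^*$. Let $\cX$ be the double plane
\[
 w^2=l_1l_2\cdots l_6+25g .
\]
It is smooth over $\bZ_5$ outside the points above the $P_{ij}$.
By the Morse lemma, its henselization at such a point is given by $xy=w^2-25a$, where $a\in\bZ_5^*$ is a nonsquare.
Hence the generic fiber $X$ is a K3 surface.
Over $\bZ_5[\sqrt a]$, blowing up $(x,w-5\sqrt a)$ \'etale locally at each of these points gives a smooth model.
In particular the cohomology of $X$ is unramified.

We compute the trace of the geometric Frobenius on $H^*_\et(X_{\overline\bQ_5},\bQ_l)$ by nearby cycles.
A smooth $\bF_5$-point of $\cX$ contributes $1$.
At a singular point the stalks are $\bQ_l$ in degree $0$ and $\bQ_l(-1)\otimes\chi$ in degree $2$,
where $\chi$ is the quadratic character of $\bQ_5(\sqrt a)$ \cite[Expos\'e XV]{SGA7}.
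Such a point contributes $1-5$. The trace is therefore
\[
 \#\cX(\bF_5)-15\cdot5\ \leq\ 2\cdot\#\bP^2(\bF_5)-75=-13 .
\]
If $Y$ had a smooth model, this trace would be the number of $\bF_5$-points of its special fiber.
\end{proof}

\section{Application: K3 surfaces with complex multiplication}\label{sec:CM}

Let $X$ be a K3 surface over a number field $F\subset\bC$, with transcendental lattice $T$ of rank $n$.
Recall that $X$ has CM if the algebra $E$ of Hodge endomorphisms of $T\otimes\bQ$ is a CM field of degree $n$.
The adjoint involution on $E$ is then complex conjugation \cite{Zar},
and every element of $E$ is induced by an algebraic cycle on $X\times X$ with rational coefficients \cite{Bus,Huy}.

\begin{proof}[Proof of Theorem \ref{thm:CM}]
Choose a generator $u$ of $E$ with $\bar u=-u$.
After multiplying it by an integer, we may assume that it is induced on $T$ by an integral cycle.
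Enlarge $F$ so that this cycle and all divisor classes are defined over $F$, and fix an ample class $H$.
Since $n$ is even, $\NS(X)$ has rank at least $2$. Fix a sublattice $P$ of rank $2$ containing $H$.

Let $v$ be a finite place of $\overline F$ not above $S$, and let $\delta$ be a root of the corresponding lattice $N_v(X)$ orthogonal to $\NS(X)$.
By Lemma \ref{lem:cycle}, the classes $\delta,u\delta,\dots,u^{n-1}\delta$ belong to the negative definite lattice $\NS(X)^\perp\subset N_v(X)$.
They are linearly independent, since $E$ is a field.
So their Gram determinant $\Delta(v,\delta)$ is a nonzero integer.
No such $\delta$ exists where $H$ is ample on a smooth model, which is the case above all but finitely many primes of $F$.
Each place has finitely many $\delta$, and conjugate places give the same determinants.
Thus only finitely many integers $\Delta(v,\delta)$ occur.

Choose an odd prime $\ell$ with the following properties; every sufficiently large prime that splits completely in $E(\sqrt{-\disc P})$ will do.
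\begin{itemize}
\item $H$ is ample on a smooth model at every prime above $\ell$.
\item $\ell$ divides none of $H^2$, $\disc T$ and the $\Delta(v,\delta)$.
\item $u$ has an eigenvector $e\in T/\ell$ with eigenvalue $\lambda\in\bF_\ell^*$.
\item $P/\ell$ has a basis $f_1,f_2$ with $f_1^2=f_2^2=0$ and $f_1\cdot f_2=1$.
\end{itemize}
Then $H^2(X_{\overline F},\mu_\ell)=\NS(X)/\ell\oplus T/\ell$, and $e^2=0$ because $u$ is skew. Put
\[
 b=e+f_1 .
\]
We have $b^2=0$, the Brauer class of $b$ is nonzero, and $b\cdot H=f_1\cdot H\neq0$ since $H^2\neq0$ in $\bF_\ell$.
So $b$ is admissible. Moreover $(b-f_2)^2=-2$.
Let $Y=Y(b)$, and enlarge $F$ so that $Y$, its divisor classes and the derived equivalence are defined over $F$.

We claim that, at every place $v$ not above $S$, the surface $Y$ acquires a smooth model over a finite extension of $\breve F_v$,
and no root of $N_v(Y)$ is orthogonal to $\NS(Y)$.
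For $v$ above $\ell$ this is Proposition \ref{prop:reduction} (2), since an ample class is orthogonal to no root.
For the other places, by Proposition \ref{prop:reduction} (1) and Lemma \ref{lem:roots},
it suffices to check that $\delta\cdot e\neq0$ for each $\delta$ as above.
As $\ell\nmid\Delta(v,\delta)$, the classes $u^i\delta$ ($0\leq i<n$) form a basis of $T/\ell$.
We have $(u^i\delta)\cdot e=(-\lambda)^i\,\delta\cdot e$, and the pairing on $T/\ell$ is nondegenerate.
Hence $\delta\cdot e\neq0$, and the claim is proved.

It remains to assemble the local models.
Let $L_0$ be ample on $Y$. It is relatively ample on a smooth projective model outside a finite set $S'\supset S$ of primes.
For $L_1\in\NS(Y)$ and $m\gg0$, the same is true of $L=mL_0+L_1$.
By the claim we can choose $L_1$ orthogonal to none of the finitely many roots, at primes of $S'\setminus S$, which are orthogonal to $L_0$.
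Then for $m\gg0$ no root at these primes is orthogonal to $L$.
By Proposition \ref{prop:projective}, over a finite extension of each of the corresponding completions,
$L$ is ample on a smooth projective model.
Choose $F'/F$ finite whose completions above $S'\setminus S$ contain these extensions,
and replace $L$ by a power which is very ample on all the models.

The local models now define lattices in the completions of $H^0(Y_{F'},L)$, almost all of which come from one global lattice.
So they are the completions of a single projective module $V$ over the $S$-integers of $F'$.
The closure of $Y_{F'}$ in $\bP(V)$ is the required smooth projective scheme.
\end{proof}

\end{document}
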